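\documentclass[reqno, 10pt]{amsart}

\usepackage{amssymb}
\usepackage[top=3.5cm, bottom=2.7cm, left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\law}{Law}

\begin{document}

\title[A short proof of the Lee--Yin criterion]{A short proof of the Lee--Yin criterion for edge universality of Wigner matrices}
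\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Edge universality, Tracy--Widom distribution, Lindeberg method}

\begin{abstract}
Lee and Yin proved that the largest eigenvalues of a Wigner matrix $H=N^{-1/2}(x_{ij})$ obey the Tracy--Widom law if and only if $s^4\p(|x_{12}|\ge s)\to0$ as $s\to\infty$. We give a short proof of this theorem, for both symmetry classes and any fixed number of eigenvalues. We compare $H$ directly with the Gaussian ensemble, and the only random matrix theorem that we quote is the limit law in the Gaussian case. No local semicircle law, rigidity estimate or earlier universality theorem is used. The necessary control of the Green function is built into the test function, and the third moment is removed by a sign symmetry and a maximum principle.
\end{abstract}

\maketitle

\section{Background and Main result}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of an $N\times N$ Wigner matrix $H$. Edge universality is the assertion that, for fixed $k$, the distribution function
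\begin{equation}\label{df}
F^H_{N}(s):=\p\Big(N^{2/3}(\lambda_{N-l+1}-2)\le s_l\ \text{ for } l=1,\dots,k\Big),\qquad s\in\R^k,
\end{equation}
has a limit that depends only on the symmetry class. For the Gaussian Orthogonal ($\beta=1$) and Unitary ($\beta=2$) Ensembles, which we denote by $W$, the limit was found by Tracy and Widom \cite{TW1,TW2} and Forrester \cite{F}; see also \cite{RRV}. There is a continuous probability distribution function $F_{\beta,k}$ on $\R^k$, the Tracy--Widom distribution, such that
\begin{equation}\label{TW}
\lim_{N\to\infty}F^W_N(s)=F_{\beta,k}(s)\qquad\text{for all } s\in\R^k.
\end{equation}

Soshnikov \cite{S1} extended \eqref{TW} to symmetrically distributed entries with Gaussian decay. Tao and Vu \cite{TV2} treated entries with subexponential decay and vanishing third moment, and Erd\H{o}s, Yau and Yin \cite{EYY} removed the assumption on the third moment. The decay assumption was then weakened to the existence of $12+o(1)$ moments in \cite{EKYY2}. In the other direction, regularly varying tails of index less than $4$ lead to Poisson statistics \cite{S2,ABP}. The question was settled by Lee and Yin \cite{LY}, who identified the exact condition as
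\begin{equation}\label{crit}
\lim_{s\to\infty}s^4\,\p(|x_{12}|\ge s)=0.
\end{equation}
In this paper, we give a short new proof of their theorem. The model is the following.

\begin{defn}\label{def:Wigner}
Let $\K=\R$ if $\beta=1$ and $\K=\mathbb C$ if $\beta=2$. A \emph{Wigner matrix} is a self-adjoint $N\times N$ matrix $H$ over $\K$ with entries $h_{ij}=N^{-1/2}x_{ij}$, where the $x_{ij}$ $(i\le j)$ are independent and satisfy the conditions below.
\begin{itemize}
\item The $x_{ij}$ $(i<j)$ have a common law, independent of $N$, with $\E x_{12}=0$ and $\E|x_{12}|^2=1$. If $\beta=2$, then also $\E x_{12}^2=0$.
\item The $x_{ii}$ have a common law on $\R$, independent of $N$, with $\E x_{11}=0$ and $\E x_{11}^2<\infty$.
\end{itemize}
The matrix $W=(w_{ij})$ is the case of Gaussian entries with $\E x_{11}^2=2/\beta$.
\end{defn}

\begin{thm}[Lee and Yin \cite{LY}]\label{main}
Let $H$ be a Wigner matrix and fix $k\ge1$.
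\begin{itemize}
\item Sufficient condition: if \eqref{crit} holds, then $F^H_N(s)\to F_{\beta,k}(s)$ for every $s\in\R^k$.
\item Necessary condition: if \eqref{crit} fails, then $F_N^H$ does not converge to $F_{\beta,k}$, and in fact
\begin{equation}\label{nec}
\limsup_{N\to\infty}\p(\lambda_N\ge3)>0.
\end{equation}
\end{itemize}
\end{thm}

The necessity is elementary, and we follow \cite{LY} for it. The proof of sufficiency in \cite{LY} starts from the local semicircle law and the edge universality theorem of \cite{EKYY1,EKYY2}. It cuts the entries off at $N^{-\e}$, matches four moments with a light-tailed matrix, and obtains rigidity and universality for the truncated matrix by an iterated Green function comparison. The large entries are then restored as a perturbation of low rank. Ding and Yang \cite{DY} carried this scheme over to covariance matrices. More recently, Kwak \cite{Kw} obtained an operator limit under \eqref{crit}, and Bourgade and Huang \cite{BH} developed an approach to universality through loop equations. Both works rely on local laws.

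Our proof uses none of these inputs. It rests on three observations.

1. The Green function bounds needed for a comparison do not have to be proved beforehand. We multiply the test function by a smooth cutoff that vanishes where they fail. The product has small derivatives at \emph{every} matrix, on average over the entries, so that the Lindeberg method applies with no information on the interpolating ensembles. The cutoff is itself such a test function, and hence it has to be estimated only for $W$. It also tolerates entries as large as a small constant, which is exactly what \eqref{crit} provides.

2. Eigenvalues can be counted with a rapidly decaying kernel that is a linear combination of six Poisson kernels. The counting error is then bounded deterministically, so rigidity is not needed, and the Green function is evaluated at only $6k$ points.

3. The third moments contribute $N^2$ terms of size $N^{-3/2}$, which is too much. However, the test function is unchanged when a row and the corresponding column change sign. By a maximum principle on the cube $[-1,1]^N$, this forces the third moments to act only through pairs of entries in a common row. There are $N^3$ such pairs, each of size $N^{-3}$, so they cost no more than the fourth moments do.

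Several ingredients are borrowed. The Lindeberg method was brought to random matrices by Chatterjee \cite{C2} and to local statistics by Tao and Vu \cite{TV1}, who also placed a smooth cutoff (on eigenvalue gaps) inside the test function. Green function comparison and smoothed counting at the edge come from \cite{EYY1,EYY}. Green function bounds were transferred by comparison in \cite{LY,KY}, and the linear interpolation of the entry laws is that of Knowles and Yin \cite{KY}. Our cutoff is a soft maximum, used as in \cite{C1,CCK}. The third observation is a soft substitute for the expansions in \cite{EYY,LS,SX}, which gain from an index that occurs an odd number of times. The Gaussian estimate uses the simplest case of the recursive moment bound of \cite{LS}. We are not aware of an earlier appearance of Theorem \ref{thm:comp} below, or of the maximum principle argument that proves it.

We fix notation in Section \ref{sec:not} and state our tools in Section \ref{sec:tools}. Theorem \ref{main} is deduced from them in Section \ref{sec:main}. The comparison theorem is proved in Section \ref{sec:comp}, and the two lemmas on the test function in Section \ref{sec:lem}.

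\section{Notations}\label{sec:not}

We always take $N$ sufficiently large, and $C$ denotes constants that may depend on $k$ and on the laws of $x_{12}$ and $x_{11}$, but not on $N$. Let $\cH$ be the real vector space of self-adjoint $N\times N$ matrices over $\K$. For a nonempty set $I\subset\{1,\dots,N\}$, let $\cH_I$ consist of the matrices in $\cH$ that vanish outside $I\times I$. We write $|A|_\infty:=\max_{a,b}|A_{ab}|$, and $\partial_B$ is the derivative in the direction $B\in\cH$.

\begin{defn}[Green function]
For $A\in\cH$ and $\im z>0$, we set
$$
G=G(A,z):=(A-z)^{-1},\qquad m=m(A,z):=N^{-1}\tr G,\qquad \im G:=\frac{G-G^*}{2\ii}.
$$
\end{defn}

Since $\im G=(\im z)\,GG^*=(\im z)\,G^*G$, we have the Ward identity
\begin{equation}\label{ward}
\sum_b|G_{ab}|^2=\sum_b|G_{ba}|^2=\frac{\im G_{aa}}{\im z}.
\end{equation}

\begin{defn}[Sign invariance]
A function $\Phi$ on $\cH$ is \emph{sign invariant} if $\Phi(DAD)=\Phi(A)$ for all $A\in\cH$ and all diagonal matrices $D$ with diagonal entries $\pm1$.
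\end{defn}

\begin{defn}[Flat functions]\label{def:flat}
Let $\delta,\e>0$. For $|I|\le3$, we call $A'$ an \emph{$I$-neighbor} of $A$, or simply a \emph{neighbor}, if $A'-A\in\cH_I$ and $|A'-A|_\infty\le2\delta$. Once $I$ is given, $\partial^r$ stands for any derivative $\partial_{B_1}\cdots\partial_{B_r}$ with $B_1,\dots,B_r\in\cH_I$ and $|B_1|_\infty,\dots,|B_r|_\infty\le1$.

A smooth function $\Phi:\cH\to[0,1]$ is \emph{$(\delta,\e)$-flat} if for every $A\in\cH$ there are numbers $\omega_i=\omega_i(A)\ge0$ such that
\begin{equation}\label{flat}
\frac1N\sum_{i=1}^N\omega_i\le\e\qquad\text{and}\qquad|\partial^r\Phi(A')|\le\sum_{i\in I}\omega_i
\end{equation}
for all $I$ with $|I|\le3$, all $I$-neighbors $A'$ of $A$, and all $1\le r\le6$.
\end{defn}

\section{Tools}\label{sec:tools}

The first tool is a general comparison theorem, which makes no reference to eigenvalues.

\begin{thm}[Two moment comparison]\label{thm:comp}
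Let $H$ be a Wigner matrix satisfying \eqref{crit}, and fix $\delta>0$. If $\Phi$ is sign invariant and $(\delta,\e)$-flat, then
$$
|\E\Phi(H)-\E\Phi(W)|\le C\e\log N+o(1).
$$
Here $\Phi$ and $\e$ may depend on $N$, while $C$ and the term $o(1)$ depend only on $\delta$ and on the laws of $x_{12}$ and $x_{11}$.
\end{thm}

Next we construct the test functions. Fix $s\in\R^k$ and put
$$
E_l:=2+N^{-2/3}s_l,\qquad \eta:=N^{-4/5},\qquad \bS:=\{E_l+\ii q\eta:\ 1\le l\le k,\ 1\le q\le6\}.
$$
Let $f$ be the distribution function of the probability density proportional to $\prod_{q=1}^6(x^2+q^2)^{-1}$. By symmetry and by partial fractions, there are real constants $c_q$ such that
\begin{equation}\label{f}
f(-x)=1-f(x)\le Cx^{-11}\quad(x>0),\qquad f'(x)=\sum_{q=1}^6c_q\im\frac1{x-\ii q}.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$, and define
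$$
T_l(A):=\tr f\Big(\frac{A-E_l}{\eta}\Big),\qquad \Theta(A):=\prod_{l=1}^k\chi\big(T_l(A)-l+1\big).
$$
Thus $T_l$ is a smoothed count of the eigenvalues above $E_l$. The formula $\partial_B\tr f(A)=\tr Bf'(A)$ and \eqref{f} give
\begin{equation}\label{dT}
\partial_BT_l(A)=\sum_{q=1}^6c_q\tr\big[B\im G(A,E_l+\ii q\eta)\big].
\end{equation}

\begin{lem}[Counting]\label{lem:count}
Let $\theta:=N^{-1/30}(1,\dots,1)\in\R^k$. For $X=H$ and for $X=W$,
$$
F^X_N(s-\theta)\le\E\Theta(X)\le F_N^X(s+\theta).
$$
\end{lem}

\begin{proof}
Let $\Delta:=N^{-2/3-1/30}=N^{1/10}\eta$. By \eqref{f}, an eigenvalue in $(-\infty,E_l-\Delta]$ contributes at most $CN^{-11/10}$ to $T_l$, and an eigenvalue in $(E_l+\Delta,\infty)$ contributes at least $1-CN^{-11/10}$. Every contribution lies in $[0,1]$. Hence $\lambda_{N-l+1}\le E_l-\Delta$ implies $T_l\le l-1+1/3$, in which case the $l$-th factor of $\Theta$ is $1$. Likewise $\lambda_{N-l+1}>E_l+\Delta$ implies $T_l\ge l-1/3$, in which case this factor is $0$.
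\end{proof}

To define the cutoff, let $(Y_\al)$ be the following family of at most $30kN^2$ real functions of $A$:
\begin{equation}\label{Y}
\re\big(\ii^pG_{ab}(A,z)\big)\quad(0\le p\le3,\ 1\le a,b\le N,\ z\in\bS),\qquad N^{1/20}\im m(A,z)\quad(z\in\bS).
\end{equation}
We set
$$
Z(A):=\sum_\al N^{Y_\al(A)-5},\qquad \Xi(A):=\chi(Z(A)).
$$
On the support of $\Xi$ every $Y_\al$ is at most $5$, so that $G$ has bounded entries and $\im m$ is small. Conjugation by a diagonal sign matrix preserves the spectrum and permutes the $Y_\al$. Therefore $\Theta$ and $\Xi$ are sign invariant.

\begin{lem}[Flatness]\label{lem:flat}
There is a constant $\delta>0$ such that $\Xi$ and $\Xi\Theta$ are $(\delta,N^{-1/25})$-flat.
\end{lem}

\begin{lem}[Gaussian estimate]\label{lem:gauss}
We have $\E\,\Xi(W)\to1$ as $N\to\infty$.
\end{lem}

\section{Proof of the main result}\label{sec:main}

We note first that the finite variance of $x_{11}$ gives, for every fixed $\delta>0$,
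\begin{equation}\label{diag}
\p\big(\max_i|h_{ii}|>\delta\big)\le\delta^{-2}\,\E\big[x_{11}^2\mathbf 1(|x_{11}|>\delta\sqrt N)\big]=o(1).
\end{equation}

\begin{proof}[Proof of the main result: Necessary condition]
If \eqref{crit} fails, there are $c>0$ and $r_n\to\infty$ with $\p(|x_{12}|\ge r_n)\ge cr_n^{-4}$. Along the sequence $N=\lfloor(r_n/4)^2\rfloor$ we then have $\p(|h_{12}|\ge4)\ge c'N^{-2}$ for some $c'>0$. By independence, with probability at least $1-e^{-c'/4}$ there are $i<j$ with $|h_{ij}|\ge4$. By \eqref{diag}, all diagonal entries lie in $[-1,1]$ with probability $1-o(1)$. When both events occur, the variational principle for vectors supported on $\{i,j\}$ gives
$$
\lambda_N\ge|h_{ij}|+\tfrac12(h_{ii}+h_{jj})\ge3.
$$
This proves \eqref{nec}. In particular $N^{2/3}(\lambda_N-2)$ is not tight, so $F^H_N$ does not converge to $F_{\beta,k}$.
\end{proof}

\begin{proof}[Proof of the main result: Sufficient condition]
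By Lemma \ref{lem:flat}, Theorem \ref{thm:comp} applies to $\Xi$ and to $\Xi\Theta$, with $\e\log N\to0$. Applied to $\Xi$, together with Lemma \ref{lem:gauss}, it shows that $\E\,\Xi(H)\to1$. Since $0\le\Theta-\Xi\Theta\le1-\Xi$, its application to $\Xi\Theta$ then yields
$$
|\E\Theta(H)-\E\Theta(W)|\le|\E(\Xi\Theta)(H)-\E(\Xi\Theta)(W)|+\E[1-\Xi(H)]+\E[1-\Xi(W)]=o(1).
$$
By Lemma \ref{lem:count}, \eqref{TW} and the continuity of $F_{\beta,k}$, we have $\E\Theta(W)\to F_{\beta,k}(s)$. Hence also $\E\Theta(H)\to F_{\beta,k}(s)$. Using Lemma \ref{lem:count} for $H$, we obtain for every fixed $\kappa\in(0,\infty)^k$ that
$$
\limsup_{N\to\infty}F_N^H(s-\kappa)\le F_{\beta,k}(s)\le\liminf_{N\to\infty}F^H_N(s+\kappa).
$$
As $s$ is arbitrary and $F_{\beta,k}$ is continuous, the conclusion follows.
\end{proof}

\section{Basic idea and proof of Theorem \ref{thm:comp}}\label{sec:comp}

We pass from $W$ to $H$ through the matrix obtained by giving the off-diagonal entries of $H$ independent random signs. Off the diagonal, this matrix has the same first three moments as $W$, so the first comparison is an ordinary Lindeberg argument. For the second, we place the symmetrized matrix at the center of a cube of ensembles whose vertices are the sign conjugates of $H$. The expectation of $\Phi$ is the same at all vertices, and the following lemma lets us reach the center.

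\begin{lem}[Maximum principle]\label{lem:max}
Let $\psi$ be a real $C^2$ function on $[-1,1]^N$ that takes the same value $\psi_*$ at all vertices. If $\sum_i|\partial_{t_i}^2\psi(t)|<K$ for all $t$, then $|\psi(0)-\psi_*|\le K\log(N+1)$.
\end{lem}

\begin{proof}
Put $Q(t):=1+\sum_i(1-t_i^2)$, so that $\partial_{t_i}^2\log Q\le-2/Q$. Let $t$ be a maximum point of $\psi-K\log Q$, and let $J:=\{i:|t_i|<1\}$. If $J$ is nonempty, then $Q(t)\le1+|J|\le2|J|$, and
$$
0\ge\sum_{i\in J}\partial_{t_i}^2(\psi-K\log Q)(t)>-K+\frac{2K|J|}{Q(t)}\ge0,
$$
which is absurd. Thus $t$ is a vertex, where $Q=1$, and so $\psi(0)-K\log(N+1)\le\psi_*$. The same argument applies to $-\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
In this proof, constants may depend on $\delta$.

\smallskip\noindent
\emph{Step 1: Truncation.} Let $\wh H$ have entries $\wh h_{ij}:=h_{ij}\mathbf 1(|h_{ij}|\le\delta)$, and define $\wh W$ in the same way. By \eqref{crit} and \eqref{diag},
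\begin{equation}\label{trunc}
\p(\wh H\ne H)\le N^2\,\p(|x_{12}|>\delta\sqrt N)+o(1)=o(1),
\end{equation}
and likewise for $W$. Since $0\le\Phi\le1$, it suffices to prove that $|\E\Phi(\wh H)-\E\Phi(\wh W)|\le C\e\log N$.

Write $h=h_{12}$ and $\wh h=\wh h_{12}$. By \eqref{crit}, $\p(|h|>u)\le\min\{1,CN^{-2}u^{-4}\}$ for all $u>0$. Integrating this bound, we get
\begin{equation}\label{mom}
\E\big[|h|^2\mathbf 1(|h|>\delta)\big]\le CN^{-2},\qquad \E|\wh h|^3\le CN^{-3/2},\qquad \E|\wh h|^4\le CN^{-2}\log N.
\end{equation}
Since the entries are centered, we also have
\begin{equation}\label{mom2}
|\E\wh h|\le CN^{-2},\qquad |\E\wh h_{11}|+\E\wh h_{11}^2\le CN^{-1}.
\end{equation}
The same bounds hold for $W$. We introduce the measures
$$
\sigma:=\tfrac12\big(\law(\wh h)+\law(-\wh h)\big),\qquad \rho:=\tfrac12\big(\law(\wh h)-\law(-\wh h)\big),\qquad \gamma:=\law(\wh w_{12}),
$$
and, for the diagonal, $\wt\sigma:=\law(\wh h_{11})$ and $\wt\gamma:=\law(\wh w_{11})$. All of them are supported in $\{|u|\le\delta\}$. For a smooth function $\varphi$ on $\K$ (on $\R$ in the diagonal case), let $[\varphi]_r$ be the supremum over $\{|u|\le\delta\}$ of the absolute values of its real derivatives of orders $1,\dots,r$ in unit directions. Taylor expansion at $0$ gives
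\begin{align}
\Big|\int\varphi\,\dd(\sigma-\gamma)\Big|&\le CN^{-2}(\log N)\,[\varphi]_4,\label{Ta}\\
\Big|\int\varphi\,\dd(\wt\sigma-\wt\gamma)\Big|&\le CN^{-1}[\varphi]_2,\label{Tb}\\
\Big|\int\varphi\,\dd\rho\Big|&\le CN^{-3/2}[\varphi]_3.\label{Tc}
\end{align}
Indeed, in \eqref{Ta} the terms of orders $1$ and $3$ vanish because $\sigma$ and $\gamma$ are symmetric. The term of order $2$ is $O(N^{-2}[\varphi]_2)$ by \eqref{mom}, because $h$ and $w_{12}$ have the same covariance as random vectors in $\R^\beta$. The remainder is controlled by the fourth moments. The bound \eqref{Tb} follows from \eqref{mom2}. In \eqref{Tc} the terms of orders $0$ and $2$ vanish, and the other two are controlled by $|\E\wh h|$ and $\E|\wh h|^3$.

For a finite signed measure $\mu$ and $i\le j$, define
$$
\nabla^\mu_{ij}\Phi(A)=\nabla^\mu_{ji}\Phi(A):=\int\Phi(A^{ij\to u})\,\mu(\dd u),
$$
where $A^{ij\to u}$ is $A$ with its $(i,j)$ and $(j,i)$ entries replaced by $u$ and $\bar u$. If $X$ has independent upper-triangular entries, then $\E\Phi(X)$ is affine in the law of each entry, and its derivative when the law of the $(i,j)$ entry moves in the direction $\mu$ is $\E\nabla_{ij}^\mu\Phi(X)$. All the random matrices below satisfy $|X|_\infty\le\delta$. Replacing entries in $I\times I$ by numbers of modulus at most $\delta$ therefore produces an $I$-neighbor.

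\smallskip\noindent
\emph{Step 2: From $\wh W$ to the symmetrized matrix.} For $0\le\tau\le1$, let $X_\tau$ have independent upper-triangular entries, with law $(1-\tau)\gamma+\tau\sigma$ off the diagonal and $(1-\tau)\wt\gamma+\tau\wt\sigma$ on it. Thus $X_0$ is distributed as $\wh W$, and
$$
\frac{\dd}{\dd\tau}\E\Phi(X_\tau)=\E\Big[\sum_{i<j}\nabla_{ij}^{\sigma-\gamma}\Phi(X_\tau)+\sum_i\nabla_{ii}^{\wt\sigma-\wt\gamma}\Phi(X_\tau)\Big].
$$
For each realization of $X_\tau$, we use \eqref{Ta}, \eqref{Tb} and \eqref{flat} with $A=X_\tau$. The quantity in brackets is then bounded in absolute value by
$$
CN^{-2}(\log N)\sum_{i<j}(\omega_i+\omega_j)+CN^{-1}\sum_i\omega_i\le C\e\log N.
$$
Hence $|\E\Phi(X_1)-\E\Phi(\wh W)|\le C\e\log N$.

\smallskip\noindent
\emph{Step 3: From the symmetrized matrix to $\wh H$.} For $t\in[-1,1]^N$, let $H(t)$ have independent upper-triangular entries, with law $\wt\sigma$ on the diagonal and law $\sigma+t_it_j\rho$ at the position $(i,j)$, $i<j$. The latter is a probability measure, being a convex combination of the laws of $\wh h$ and $-\wh h$. The function $\psi(t):=\E\Phi(H(t))$ is a polynomial, and $\psi(0)=\E\Phi(X_1)$. If $t$ is a vertex, then $H(t)$ is distributed as $D\wh HD$ with $D=\operatorname{diag}(t)$. By sign invariance, $\psi=\E\Phi(\wh H)$ at every vertex.

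The variable $t_i$ enters only the laws of the entries in row $i$, and it enters each of them affinely. Therefore
$$
\partial_{t_i}^2\psi(t)=\sum_{j,j'}t_jt_{j'}\,\E\,\nabla^\rho_{ij}\nabla^\rho_{ij'}\Phi(H(t)),
$$
where the sum is over $j,j'$ such that $i,j,j'$ are distinct. We apply \eqref{Tc} in each of the two entries, and then \eqref{flat} with $I=\{i,j,j'\}$. For every $A$ with $|A|_\infty\le\delta$, this gives
$$
\sum_i\sum_{j,j'}\big|\nabla^\rho_{ij}\nabla^\rho_{ij'}\Phi(A)\big|\le CN^{-3}\sum_{i,j,j'}(\omega_i+\omega_j+\omega_{j'})\le C\e.
$$
Thus $\sum_i|\partial_{t_i}^2\psi|\le C\e$ on the cube, and Lemma \ref{lem:max} yields $|\E\Phi(X_1)-\E\Phi(\wh H)|\le C\e\log N$. Together with Step 2, this completes the proof.
\end{proof}

\begin{rem}
The full strength of \eqref{crit} is used only in \eqref{trunc}. Everywhere else it is enough that $s^4\p(|x_{12}|\ge s)$ is bounded. Thus both halves of Theorem \ref{main} turn on the same question, namely whether $H$ has an entry of order one.
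\end{rem}

\section{Proof of Lemma \ref{lem:flat} and Lemma \ref{lem:gauss}}\label{sec:lem}

We will use repeatedly that $N\eta=N^{1/5}$ and that $\eta\le\im z\le6\eta$ for $z\in\bS$.

\begin{proof}[Proof of Lemma \ref{lem:flat}]
The argument is deterministic. We assume $\delta\le10^{-3}$, and the constants in this proof do not depend on $\delta$. Let $\Phi$ be $\Xi$ or $\Xi\Theta$, and fix $A\in\cH$. The function $\Phi$ vanishes on the open set $\{Z>1\}$. If this set contains all neighbors of $A$, we take $\omega_i=0$. We may therefore assume that $A$ has a neighbor $A_0$ with $Z(A_0)\le1$. Then $Y_\al(A_0)\le5$ for all $\al$, and in particular $|G(A_0,z)|_\infty\le8$ for $z\in\bS$.

\smallskip\noindent
\emph{Step 1: The Green function.} Let $G$ and $G'$ be the Green functions, at a point $z\in\bS$, of two neighboring matrices with difference $B$. Then
\begin{equation}\label{res}
G'=G-GBG'=G-G'BG.
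\end{equation}
As $B$ has at most nine nonzero entries, $|G'|_\infty\le|G|_\infty+18\delta|G|_\infty|G'|_\infty$. Hence $|G'|_\infty\le2|G|_\infty$ whenever $|G|_\infty\le16$. We apply this first to $A_0$ and $A$, and then to $A$ and an arbitrary $I$-neighbor $A'$ of $A$. From now on $G=G(A,z)$ and $G'=G(A',z)$, and we have shown that $|G|_\infty\le16$ and $|G'|_\infty\le32$.

Put $g_a:=\sum_{i\in I}(|G_{ai}|+|G_{ia}|)$. Then $g_a\le C$, and by \eqref{ward},
\begin{equation}\label{g}
\eta\sum_ag_a^2\le C\sum_{i\in I}\im G_{ii}\le C.
\end{equation}
The derivative $\partial^rG'$ is the sum of $(-1)^rG'B_1G'\cdots B_rG'$ over all orderings of $B_1,\dots,B_r\in\cH_I$. From \eqref{res}, and then from this formula, we obtain
\begin{equation}\label{dG}
|G'_{ai}|+|G'_{ia}|\le Cg_a\quad(i\in I),\qquad|\partial^rG'_{ab}|\le Cg_ag_b\quad(1\le r\le6).
\end{equation}

\smallskip\noindent
\emph{Step 2: Derivatives of $Z$.} If $Y_\al=\re(\ii^pG_{ab})$, let $d_{\al i}:=|G_{ai}|+|G_{ia}|$. If $Y_\al=N^{1/20}\im m$, let $d_{\al i}:=N^{-1/10}$. In both cases, for $1\le r\le6$,
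\begin{equation}\label{dY}
|\partial^rY_\al(A')|\le C\sum_{i\in I}d_{\al i}\le C,\qquad\frac1N\sum_{i=1}^Nd_{\al i}\le8N^{-1/10}.
\end{equation}
In the first case this follows from \eqref{dG}, and from \eqref{ward} with the Cauchy--Schwarz inequality. In the second case, \eqref{dG} and \eqref{g} give $|\partial^rY_\al(A')|\le CN^{1/20}(N\eta)^{-1}=CN^{-3/20}$.

The segment from $A$ to $A'$ consists of $I$-neighbors of $A$, so \eqref{dY} implies $|Y_\al(A')-Y_\al(A)|\le C\delta$. We now fix $\delta$ so small that
\begin{equation}\label{stab}
|Y_\al(A')-Y_\al(A)|\le1/40
\end{equation}
for all $\al$ and all neighbors $A'$. Taking $A'=A_0$, we find
\begin{equation}\label{base}
Z(A)\le N^{1/40},\qquad\im m(A,z)\le6N^{-1/20}\quad(z\in\bS).
\end{equation}
By the chain rule and \eqref{dY}, we have $|\partial^rZ(A')|\le C(\log N)^r\sum_\al N^{Y_\al(A')-5}\sum_{i\in I}d_{\al i}$. With \eqref{stab}, this gives
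\begin{equation}\label{dZ}
|\partial^rZ(A')|\le C(\log N)^r\min\Big\{Z(A'),\ \sum_{i\in I}\omega_i'\Big\},\qquad\omega_i':=N^{1/40}\sum_\al N^{Y_\al(A)-5}d_{\al i}.
\end{equation}
By \eqref{dY} and \eqref{base}, $N^{-1}\sum_i\omega_i'\le8N^{1/40-1/10}Z(A)\le8N^{-1/20}$.

\smallskip\noindent
\emph{Step 3: Derivatives of $T_l$.} For $i,j\in I$, write $(\im G')_{ij}=(\im z)\sum_aG'_{ia}\overline{G'_{ja}}$. By \eqref{dG}, the entries $G'_{ia}$, $G'_{ja}$ and their derivatives are bounded by $Cg_a$. By the Leibniz rule, $(\im G')_{ij}$ and its derivatives up to order $5$ are therefore bounded by $C\eta\sum_ag_a^2$. Using \eqref{dT} and \eqref{g}, we conclude that, for $1\le r\le6$,
\begin{equation}\label{dT2}
|\partial^rT_l(A')|\le C\sum_{i\in I}\omega_i''\le C,\qquad\omega_i'':=\sum_{z\in\bS}\im G_{ii}(A,z).
\end{equation}
By \eqref{base}, $N^{-1}\sum_i\omega_i''\le CN^{-1/20}$.

\smallskip\noindent
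\emph{Step 4: Conclusion.} Let $1\le r\le6$. If $Z(A')>1$, then $\partial^r\Phi(A')=0$. Suppose that $Z(A')\le1$. By the chain rule, $\partial^r\Phi(A')$ is a sum of a bounded number of terms. Each is a bounded coefficient times a product of one or more derivatives of $Z,T_1,\dots,T_k$, whose orders add up to $r$. In \eqref{dZ} and \eqref{dT2}, we use the bound involving $\omega'$ or $\omega''$ for one factor, and the other bound for the remaining factors. We obtain
$$
|\partial^r\Phi(A')|\le\sum_{i\in I}\omega_i,\qquad\omega_i:=C(\log N)^6(\omega_i'+\omega_i'').
$$
The numbers $\omega_i$ do not depend on $I$ or $A'$, and their average is at most $C(\log N)^6N^{-1/20}\le N^{-1/25}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Fix $z\in\bS$, and write $G=G(W,z)$ and $m=m(W,z)$. We show that, with probability $1-o(1)$,
\begin{equation}\label{goal}
|m+1|\le N^{-1/20}\qquad\text{and}\qquad|G|_\infty\le2.
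\end{equation}
This is enough. Indeed, $|\bS|\le6k$, and if \eqref{goal} holds for all $z\in\bS$, then every $Y_\al(W)$ is at most $2$. In that case $Z(W)\le30k/N$ and $\Xi(W)=1$.

\smallskip\noindent
\emph{Step 1: The trace.} Let $P:=1+zm+m^2$. We regard $G$ and $G^*=(W-\bar z)^{-1}$ as rational functions of $N^2$ independent entries, and write $\partial_{ab}$ for the derivative in the $(a,b)$ entry. For such functions, Gaussian integration by parts reads
$$
\E[w_{ab}\varphi]=N^{-1}\E[\partial_{ba}\varphi+(2-\beta)\partial_{ab}\varphi].
$$
We apply it to $\E[(1+zm)\bar P]=N^{-1}\sum_{a,b}\E[w_{ab}G_{ba}\bar P]$, using
$$
\partial_{cd}G_{ba}=-G_{bc}G_{da},\qquad \partial_{cd}\bar P=-N^{-1}(\bar z+2\bar m)\big((G^*)^2\big)_{dc},
$$
and the symmetry of $G$ when $\beta=1$. One of the resulting terms is $-\E[m^2\bar P]$. Moving it to the left, we get
$$
\E|P|^2=-\frac{2-\beta}{N^2}\,\E\big[\bar P\tr G^2\big]-\frac{3-\beta}{N^3}\,\E\big[(\bar z+2\bar m)\tr G(G^*)^2\big].
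$$
By \eqref{ward}, $|\tr G^2|\le N|m|/\eta$ and $|\tr G(G^*)^2|\le N|m|/\eta^2$. Since $|z|\le3$, we also have $|m|^2\le C(1+|P|)$. Therefore
$$
\E|P|^2\le\frac{\E[|P||m|]}{N\eta}+\frac{C\,\E(1+|m|^2)}{(N\eta)^2}\le\frac12\E|P|^2+\frac{C(1+\E|P|^2)}{(N\eta)^2}.
$$
All these expectations are finite, so $\E|P|^2\le C(N\eta)^{-2}$, and then $\E|m|\le C$. From the identity $(m+1)^2=P+(2-z)m$, it follows that
$$
\E|m+1|^2\le C(N\eta)^{-1}+C|z-2|\le CN^{-1/5}.
$$
By Markov's inequality, the first bound in \eqref{goal} holds with probability $1-O(N^{-1/10})$.

\smallskip\noindent
\emph{Step 2: The entries.} We condition on the eigenvalues, and assume the first bound in \eqref{goal}. The numbers $y_a:=(\lambda_a-z)^{-1}-m$ satisfy
$$
\sum_ay_a=0,\qquad\sum_a|y_a|^2\le\sum_a|\lambda_a-z|^{-2}=\frac{N\im m}{\im z}\le\frac N\eta.
$$
Let $v\in\K^N$ be a deterministic unit vector. Since the law of $W$ is invariant under orthogonal (respectively unitary) conjugation, $R(v):=v^*Gv-m$ has the same conditional law as
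$$
\|\xi\|^{-2}\sum_a(|\xi_a|^2-1)\,y_a,
$$
where $\xi$ is a standard Gaussian vector in $\K^N$ with $\E|\xi_a|^2=1$. By the Marcinkiewicz--Zygmund inequality, $\E|\sum_a(|\xi_a|^2-1)y_a|^{30}\le C(\sum_a|y_a|^2)^{15}\le C(N/\eta)^{15}$. The same inequality with all coefficients equal to $1$ gives $\p(\|\xi\|^2<N/2)\le CN^{-15}$. Hence the conditional probability that $|R(v)|>1/4$ is at most $C(N\eta)^{-15}+CN^{-15}\le CN^{-3}$.

We take a union bound over the $O(N^2)$ vectors $e_a$ and $(e_a+\zeta e_b)/\sqrt2$, where $a\ne b$, $\zeta\in\K$ and $\zeta^4=1$. With conditional probability $1-O(N^{-1})$, we have $|R|\le1/4$ on all of them. Since
$$
G_{aa}=m+R(e_a),\qquad G_{ab}=\frac12\sum_\zeta\bar\zeta\,R\Big(\frac{e_a+\zeta e_b}{\sqrt2}\Big),
$$
the second bound in \eqref{goal} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} A. Auffinger, G. Ben Arous and S. P\'ech\'e, Poisson convergence for the largest eigenvalues of heavy tailed random matrices, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 589--610.

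\bibitem{BH} P. Bourgade and J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.

\bibitem{C1} S. Chatterjee, A simple invariance theorem, arXiv:math/0508213.

\bibitem{C2} S. Chatterjee, A generalization of the Lindeberg principle, \emph{Ann. Probab.} 34 (2006), 2061--2076.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato, Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors, \emph{Ann. Statist.} 41 (2013), 2786--2819.

\bibitem{DY} X. Ding and F. Yang, A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices, \emph{Ann. Appl. Probab.} 28 (2018), 1679--1738.

\bibitem{EKYY1} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law, \emph{Ann. Probab.} 41 (2013), 2279--2375.

\bibitem{EKYY2} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, Spectral statistics of Erd\H{o}s--R\'enyi graphs II: Eigenvalue spacing and the extreme eigenvalues, \emph{Comm. Math. Phys.} 314 (2012), 587--640.

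\bibitem{EYY1} L. Erd\H{o}s, H.-T. Yau and J. Yin, Bulk universality for generalized Wigner matrices, \emph{Probab. Theory Related Fields} 154 (2012), 341--407.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, \emph{Adv. Math.} 229 (2012), 1435--1515.

\bibitem{F} P. J. Forrester, The spectrum edge of random matrix ensembles, \emph{Nuclear Phys. B} 402 (1993), 709--728.

\bibitem{KY} A. Knowles and J. Yin, Anisotropic local laws for random matrices, \emph{Probab. Theory Related Fields} 169 (2017), 257--352.

\bibitem{Kw} H.-G. Kwak, Operator limits of random matrices: Edge universality and sharp approximations, arXiv:2610.35808.

\bibitem{LS} J. O. Lee and K. Schnelli, Local law and Tracy--Widom limit for sparse random matrices, \emph{Probab. Theory Related Fields} 171 (2018), 543--616.

\bibitem{LY} J. O. Lee and J. Yin, A necessary and sufficient condition for edge universality of Wigner matrices, \emph{Duke Math. J.} 163 (2014), 117--173; arXiv:1206.2251.

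\bibitem{RRV} J. A. Ram\'irez, B. Rider and B. Vir\'ag, Beta ensembles, stochastic Airy spectrum, and a diffusion, \emph{J. Amer. Math. Soc.} 24 (2011), 919--944.

\bibitem{SX} K. Schnelli and Y. Xu, Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices, \emph{Comm. Math. Phys.} 393 (2022), 839--907.

\bibitem{S1} A. Soshnikov, Universality at the edge of the spectrum in Wigner random matrices, \emph{Comm. Math. Phys.} 207 (1999), 697--733.

\bibitem{S2} A. Soshnikov, Poisson statistics for the largest eigenvalues of Wigner random matrices with heavy tails, \emph{Electron. Commun. Probab.} 9 (2004), 82--91.

\bibitem{TV1} T. Tao and V. Vu, Random matrices: Universality of local eigenvalue statistics, \emph{Acta Math.} 206 (2011), 127--204.

\bibitem{TV2} T. Tao and V. Vu, Random matrices: Universality of local eigenvalue statistics up to the edge, \emph{Comm. Math. Phys.} 298 (2010), 549--572.

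\bibitem{TW1} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994), 151--174.

\bibitem{TW2} C. A. Tracy and H. Widom, On orthogonal and symplectic matrix ensembles, \emph{Comm. Math. Phys.} 177 (1996), 727--754.

\end{thebibliography}

\end{document}
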